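# Full Completeness for Games with Identity Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether the game model of dependent type theory (DTT) of Abramsky, Jagadeesan and Vákár is fully complete at the whole hierarchy of $1$-, $\Sigma$-, $\Pi$- and $\mathsf{Id}$-types over finite inductive families. It is not, and no effective extension of the syntax can make it so: inhabitation of types with a single occurrence of $\mathsf{Id}$ encodes true arithmetic.

We construct a model on the same simple games and strategies that is fully and faithfully complete at all types, for DTT with an $\omega$-rule for identity. It satisfies Streicher's criteria of intensionality and refutes function extensionality. A variant is fully and faithfully complete at all types for finitary DTT with function extensionality.

## 1 Introduction

Dependent type theory lets the type of a program mention its inputs, and its identity types let a type assert that two programs are equal. In the intensional theory this assertion can be finer than equality of input-output behaviour [8, 9]. A fully complete model, in which every morphism is denoted by a term, tells us exactly which computations such a type admits.

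Game semantics is a standard source of these models [4]. Abramsky, Jagadeesan and Vákár [1] gave the first game semantics of DTT, which we call the **$\Pi$-game model**. They showed it fully and faithfully complete at types without $\mathsf{Id}$ and at types with one strictly positive $\mathsf{Id}$. The full hierarchy is left open there and in the journal version [2], and the thesis [3] considers a positive answer plausible. Blot and Laird [5] obtain completeness results for sequential algorithms, with control operators and with identity types only sketched. An early preprint of Yamada [7] announces full completeness for a different, generalised notion of strategy. His later model [6], which uses ordinary strategies, leaves it to future work.

In a $\Pi$-game, Opponent follows a strategy $\tau$ for the argument, and $\tau$ dictates both her answers and her questions. An identity hypothesis can force $\tau$ to ask nothing, and Player can then pass it ill-typed arguments unnoticed. In our model $\tau$ binds only Opponent's answers, so that she may inspect every argument. We call this an **audit**.

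Several ingredients are borrowed. The interpretation of terms is that of [1]. Reading dependent types as refinements of simple types goes back to modified realizability [8]. Audits resemble refinement checking on canonical forms [11], and we compose strategies by hereditary substitution [10]. Encoding polynomials by iteration is familiar from higher-order unification [12]. As we recall it, the syntax of [2, 3] contains an $\omega$-rule for equality of types, called Ty-Ext, and the idea of such a rule should be credited there. We rely on no detail of its formulation.

Our results are as follows.

- Audited games are fully and faithfully complete **at all types** for $\mathsf{DTT}^\omega$, which is DTT with an $\omega$-rule for identity (Theorem 5).
- The $\Pi$-game model is not fully complete, even for $\mathsf{DTT}^\omega$ at a type with one $\mathsf{Id}$ (Theorem 6). Neither model is fully complete for any sound recursively enumerable calculus (Theorem 7). So the $\omega$-rule cannot be replaced by an effective one.
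- With function extensionality (FunExt), a finitary calculus suffices at all types (Theorem 8).

| | $\Pi$-games | Audited games | Extensional audited games |
|---|:-:|:-:|:-:|
| Calculus | that of [1, 2] | $\mathsf{DTT}^\omega$ | DTT + FunExt |
| Failure of FunExt | ✓ | ✓ | ✗ |
| Complete up to one strictly positive $\mathsf{Id}$ | ✓ | ✓ | ✓ |
| Complete at all types | ✗ | ✓ | ✓ |

## 2 A Category of Games

We work in the cartesian closed category $\mathbf{Game}_!$ of AJM-games and history-free winning strategies [1, §2]. We need only its **simple types**
$$T::=X\mid 1\mid T\times T\mid T\to T.$$
Here $X$ is a finite set, read as the **flat** game in which Opponent asks a question and Player answers with a member of $X$. The other formers are $I$, $\&$ and $\Rightarrow$.

**Definition 1 (Tree).** **Trees** $t$ and **spines** $n$ are the finite, simply typed expressions
$$t::=\lambda x.t\mid\langle t,t\rangle\mid\langle\rangle\mid b\mid\mathsf{case}(n;(t_b)_{b\in X}),\qquad n::=x\mid n\,t\mid\pi_1n\mid\pi_2n .$$
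The first three forms of tree are used at function, product and unit types, and the last two at flat types. In the last, $n$ has flat type $X$.

**Theorem 1 (Decomposition [4, 1]).** *Denotation is a bijection from trees of type $T$ in a simple context $\Delta$ to winning strategies on $\Delta\Rightarrow T$.*

This is the simply typed case of the completeness theorem of [1]. The decomposition in [4] matches history-free strategies with possibly partial and infinite trees, and the winning condition excludes undefined leaves and infinite branches.

We identify strategies with their trees. Thus $t[u/x]$, $t\,u$ and $\mathsf{case}(s;(t_b)_b)$, for any $s$ of flat type and branches of any type, stand for the trees of the corresponding composites. The $\beta$- and $\eta$-laws hold, $\mathsf{case}$ commutes with abstraction and pairing, and
$$\mathsf{case}(c;(t_b)_b)=t_c,\qquad \mathsf{case}(\mathsf{case}(n;(s_c)_c);(t_b)_b)=\mathsf{case}(n;(\mathsf{case}(s_c;(t_b)_b))_c).$$
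A spine is regarded as a strategy through its $\eta$-expansion, which at flat type is $\mathsf{case}(n;(b)_b)$. Closed trees of type $T$ are called **points** of $T$. The points of $X$ are its members.

## 3 Dependent Games

**Definition 2 (Annotated Game).** By recursion on $T$, an **annotated game** $G$ over $T$ has a set $\mathsf{El}(G)$ of points of $T$, its **elements**. If $T$ is $T_1\times T_2$ or $T_1\to T_2$, it also has **components**: an annotated game $G_1$ over $T_1$ and, for each $a\in\mathsf{El}(G_1)$, an annotated game $G_2(a)$ over $T_2$. We require:

- at a product, every element is $\langle a,b\rangle$ with $a\in\mathsf{El}(G_1)$ and $b\in\mathsf{El}(G_2(a))$;
- at a function type, $f\,a\in\mathsf{El}(G_2(a))$ for all $f\in\mathsf{El}(G)$ and $a\in\mathsf{El}(G_1)$.

The **restriction** $G{\upharpoonright}S$ has the same components as $G$, and elements $\mathsf{El}(G)\cap S$.

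An **environment** $\rho$ gives each variable $x$ an annotated game $G_x$ and an element $\rho(x)$ of it. We write $\rho[x\mapsto a\in G]$ for an extension of $\rho$. The **value** $t\rho$ is the point obtained by composing $t$ with the elements in $\rho$.

An audit follows one view of a strategy. When Opponent asks a question, she declares elements for the variables it introduces. When Player calls a variable, she may enter any of its arguments, or return the answer that the declared elements determine. Player must stay within the annotations throughout.

**Definition 3 (Audit).** A strategy $t$ **passes** at $G$, written $\rho\models t:G$, if $t\rho\in\mathsf{El}(G)$ and:

- for $t=\lambda x.s$, we have $\rho[x\mapsto a\in G_1]\models s:G_2(a)$ for all $a\in\mathsf{El}(G_1)$;
- for $t=\langle s,u\rangle$, we have $\rho\models s:G_1$ and $\rho\models u:G_2(s\rho)$;
- for $t=\mathsf{case}(n;(t_b)_b)$, we have $\rho\models n\rightsquigarrow H$ for some $H$, and $\rho\models t_{n\rho}:G$.

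The relation on spines is generated by $\rho\models x\rightsquigarrow G_x$ and the following clauses, in which $\rho\models n\rightsquigarrow H$:

- $\rho\models\pi_1n\rightsquigarrow H_1$ and $\rho\models\pi_2n\rightsquigarrow H_2((\pi_1n)\rho)$;
- $\rho\models n\,u\rightsquigarrow H_2(u\rho)$, provided $\rho\models u:H_1$.

An annotated game is **audited** if all its elements pass at it in the empty environment.

Three facts follow by immediate inductions. If $\rho\models n\rightsquigarrow H$, then $H$ is unique and $n\rho\in\mathsf{El}(H)$. Variables that do not occur in a strategy are irrelevant to its audit. Finally,
$$\rho\models t:G{\upharpoonright}S\iff \rho\models t:G\ \text{ and }\ t\rho\in S.\tag{1}$$
In particular, restrictions of audited games are audited.

**Lemma 1 (Copycat).** *If $\rho\models n\rightsquigarrow G$, then $\rho\models n:G$.*

*Proof.* We have $n\rho\in\mathsf{El}(G)$, and we use induction on the type. At a flat type, the selected branch of $\mathsf{case}(n;(b)_b)$ is the element $n\rho$. At a product, apply the hypothesis to $\pi_1n$ and $\pi_2n$. At a function type, extend $\rho$ by $x\mapsto a\in G_1$ and apply the hypothesis first to $x$ and then to $n\,x$. ∎

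**Lemma 2 (Case).** *If $\rho\models s:Y$ with $Y$ flat, and $\rho\models t_{s\rho}:G$, then $\rho\models\mathsf{case}(s;(t_b)_b):G$.*

*Proof.* The value is $t_{s\rho}\rho\in\mathsf{El}(G)$. Since $\mathsf{case}$ commutes with abstraction and pairing, induction on the type reduces us to flat $G$. Now use induction on $s$. A constant is immediate. If $s=\mathsf{case}(n;(s_c)_c)$, the composite calls the same spine $n$. Its selected branch is $\mathsf{case}(s_{n\rho};(t_b)_b)$, which passes by the hypothesis. ∎

**Lemma 3 (Substitution).** *If $\rho\models u:H$ and $\rho[x\mapsto u\rho\in H]\models t:G$, then $\rho\models t[u/x]:G$.*

*Proof.* Write $\rho'$ for the extended environment and $t^*$ for $t[u/x]$. As $t^*\rho=t\rho'$, all conditions on values carry over. We use induction on the type of $x$ and, within that, on $t$. Simultaneously we show that $\rho'\models n\rightsquigarrow K$ implies $\rho\models n^*:K$ if the head of $n$ is $x$, and $\rho\models n^*\rightsquigarrow K$ otherwise.

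Abstractions, pairs and constants are immediate. Let $t=\mathsf{case}(n;(t_b)_b)$. Then $n^*$ passes, using Lemma 1 if the head is not $x$. The selected branch passes by the inner hypothesis, so Lemma 2 applies.

For a spine whose head is not $x$, apply the inner hypothesis to its arguments. For $n=x$, use the assumption on $u$. For projections of a spine with head $x$, use the clause for pairs.

There remains $n=m\,v$ with head $x$, where $\rho'\models m\rightsquigarrow K$. By the inner hypothesis, $m^*=\lambda y.s$ passes at $K$ and $v^*$ passes at $K_1$. Hence
$$\rho[y\mapsto v^*\rho\in K_1]\models s:K_2(v^*\rho).$$
The type of $y$ is a proper part of the type of $x$. By the outer hypothesis, $n^*=s[v^*/y]$ passes at $K_2(v^*\rho)$. ∎

## 4 A Category with Families of Audited Games

Let $G$ be audited, and let $H(a)$, for $a\in\mathsf{El}(G)$, be audited games over one simple type. Define $\Sigma(G,H)$ to have components $G,H$ and, as elements, all pairs $\langle a,b\rangle$ with $a\in\mathsf{El}(G)$ and $b\in\mathsf{El}(H(a))$. This game is audited.

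**Theorem 2.** *The following data form a category with families (CwF) [9].*

- *Contexts are audited games $\Gamma$.*
- *A type over $\Gamma$ is a simple type $A^\circ$ with an audited game $A(\gamma)$ over $A^\circ$ for every point $\gamma$ of the simple type of $\Gamma$.*
- *A term of $A$ is a strategy $t$, in one variable $x$, with $[x\mapsto\gamma\in\Gamma]\models t:A(\gamma)$ for all $\gamma\in\mathsf{El}(\Gamma)$.*
- *Morphisms into $\Gamma$ are terms of the constant type $\Gamma$. Substitution is composition, and $\Gamma.A=\Sigma(\Gamma,A)$.*

*Proof.* The terminal object is the game over $1$ with element $\langle\rangle$. The identities and both projections from $\Gamma.A$ are spines, so they pass by Lemma 1. Composites and substitution instances pass by Lemma 3. Pairings pass by the clause for pairs. Each CwF equation follows from the corresponding equation in $\mathbf{Game}_!$. ∎

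By Lemmas 1 and 3, a variable of a $\Sigma$-game can be traded for two variables, and conversely. We therefore treat iterated context extensions as environments with several variables.

## 5 Semantic Type Formers

For $G,H$ as above, let $\Pi(G,H)$ have components $G,H$. Its elements are the points $\lambda x.t$ such that $[x\mapsto a\in G]\models t:H(a)$ for all $a\in\mathsf{El}(G)$. For points $a,b$, put
$$\mathsf{Id}_G(a,b)=G{\upharpoonright}(\{a\}\cap\{b\}).$$
Given points $a_1,\dots,a_k$ and disjoint finite sets $X_1,\dots,X_k$, the **finite family** they generate has, at a point $v$, the flat game over $\bigcup_iX_i$ with elements $\bigcup\{X_i\mid a_i=v\}$. All these games are audited.

**Theorem 3.** *The CwF supports $1$-, $\Sigma$- and $\Pi$-types with $\beta$ and $\eta$, identity types with $\beta$, and finite families.*

*Proof.* We apply the constructions pointwise, so they commute with substitution, and the equations hold in $\mathbf{Game}_!$. We check the typing rules in any environment $\rho$ of audited games. The rules for $1$ and $\Sigma$ are immediate from Definition 3.

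For $\Pi$-introduction, suppose that $\rho[x\mapsto a\in G]\models t:H(a)$ for all $a\in\mathsf{El}(G)$. We must show that $(\lambda x.t)\rho$ is an element. Each $\rho(y)$ passes its own audit, so Lemma 3 lets us substitute these points one at a time. What remains is the condition defining $\mathsf{El}(\Pi(G,H))$. Elimination follows from the clause for abstractions and Lemma 3.

By (1), $q$ passes at $\mathsf{Id}_G(a,b)$ exactly when it passes at $G$ and $q\rho=a=b$. So we interpret $\mathsf{refl}\,t$ by $t$. For elimination, let $d$ pass at $C(v,v,v)$ in $\rho[z\mapsto v\in G]$ for every element $v$, and let $q$ pass at $\mathsf{Id}_G(a,b)$. By Lemma 3, $d[q/z]$ passes at $C(a,b,q\rho)$.

A constructor $b\in X_i$ passes at the fibre over $a_i$. If $s$ passes at the fibre over $v$, its value $b$ lies in an $X_i$ with $a_i=v$. So a branch $t_b$ that passes at $C(a_i,b)$ passes at $C(v,s\rho)$, and Lemma 2 gives dependent elimination. ∎

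Write $\mathbb B=\{\mathsf{tt},\mathsf{ff}\}$ and $U=\{\bullet\}$. Let $F$ be the family over $\mathbb B$ with $F(\mathsf{tt})=\{l\}$ and $F(\mathsf{ff})=\{r\}$.

**Theorem 4.** *The model satisfies Streicher's criteria (I1)–(I3), as stated in [1, §5], and uniqueness of identity proofs (UIP). It refutes FunExt.*

*Proof.* In the context $x,y:\mathbb B,\ z:\mathsf{Id}(x,y)$, the variables $x$ and $y$ are different strategies, which gives (I1). The types $F(x)$ and $F(y)$ differ at the point $(\mathsf{tt},\mathsf{ff},\mathsf{tt})$, which gives (I2). A closed element of $\mathsf{Id}_G(a,b)$ forces $a=b$, which is (I3). Any two such elements are equal, so $p$ proves $\mathsf{Id}(p,q)$ for identity proofs $p,q$. Finally, $\lambda y.\bullet$ and $\lambda y.y$ are different points of $U\to U$, although $\lambda y.\bullet$ proves them pointwise equal. ∎

## 6 Ground Types and Completeness Results

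We first fix the syntax. DTT has the usual structural rules, including weakening and substitution, and the usual rules for $1$-, $\Sigma$-, $\Pi$- and $\mathsf{Id}$-types [9]. Presuppositions are listed among the premises. As in [1], a finite family $D$ is specified by a closed type $I$ without $\Pi$, closed terms $a_1,\dots,a_k:I$, and disjoint finite sets $X_i$ of constructors. We have $b:D(a_i)$ for $b\in X_i$. From $N:D(a)$ and terms $M_b:C[a_i,b]$ we infer $\mathsf{case}(N;(M_b)_b):C[a,N]$. Finite types are families over $1$.

**Erasure** sends a type $A$ to a simple type $A^\circ$ and a term $M$ to a tree $|M|$. It sends $\Pi$ and $\Sigma$ to $\to$ and $\times$, and its other nontrivial clauses are
$$D(a)^\circ=\textstyle\bigcup_iX_i,\quad \mathsf{Id}_A(M,N)^\circ=A^\circ,\quad|\mathsf{refl}\,M|=|M|,\quad|J(z.M,Q)|=|M|[|Q|/z].$$

Judgemental equality is inherited from total finitary PCF. Two terms of a type are equal when they have the same tree. Two types are equal when $\|A\|=\|B\|$, where $\|A\|$ replaces each term occurring in $A$ by its tree. Transport $\mathsf{tr}(Q,M)$, defined from $J$ as usual, satisfies $|\mathsf{tr}(Q,M)|=|M|$. The $\mathsf{exfalso}$ rule of [1] may be added without affecting any result, since it applies only in contexts that have no environment.

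An **instance** of a context $x_1:A_1,\dots,x_k:A_k$ is a sequence of closed terms $c_i:A_i[c_1,\dots,c_{i-1}]$. The $\omega$-rule says that terms which agree on all instances are provably equal. Since instances are themselves derived, this description is circular, and we make it precise as follows.

**Definition 4 ($\omega$-Rule).** Let $E$ assign a set of tuples of points to each context. The calculus $\mathsf{DTT}[E]$ adds to DTT the rule
$$\frac{\Gamma\vdash M:A\qquad\Gamma\vdash N:A}{\Gamma\vdash\omega(M,N):\mathsf{Id}_A(M,N)}\quad\text{if }|M|\gamma=|N|\gamma\text{ for all }\gamma\in E(\Gamma),$$
with $|\omega(M,N)|=|M|$. We call $E$ **coherent** if, for every well-formed context $\Gamma$ of $\mathsf{DTT}[E]$, the set $E(\Gamma)$ consists of the erasures of the instances of $\Gamma$ in $\mathsf{DTT}[E]$.

**Theorem 5 (Full and Faithful Completeness at All Types).** *A coherent $E$ exists, and all coherent $E$ give the same calculus, which we call $\mathsf{DTT}^\omega$. For every $\Gamma\vdash A\ \mathsf{type}$ of $\mathsf{DTT}^\omega$, erasure is a bijection from the terms $\Gamma\vdash M:A$, up to judgemental equality, to the terms of $[\![A]\!]$ over $[\![\Gamma]\!]$ in the audited model.*

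Contexts are iterated $\Sigma$-types, so this covers all morphisms between definable contexts.

For a tuple $\gamma$ of points, the constructions of Section 5 define a game $[\![A]\!]\gamma$ by recursion on the type formers of $A$. It depends only on $\|A\|[\gamma]$. We call this the **standard** interpretation. For uniqueness we also use the interpretation **relative to $E$**. It is defined in the same way, except that at a $\Pi$-type $C$ we restrict to the erasures of closed $\mathsf{DTT}[E]$-terms of types $C'$ with $\|C'\|=\|C\|[\gamma]$.

In either interpretation, let $\mathsf{El}(\Gamma)$ consist of the tuples $\gamma$ with $\gamma_i\in\mathsf{El}([\![A_i]\!]\gamma_{<i})$, and let $\rho_\gamma$ be the corresponding environment. Write $\Gamma\models t:A$ if $\rho_\gamma\models t:[\![A]\!]\gamma$ for all $\gamma\in\mathsf{El}(\Gamma)$.

**Lemma 4 (Soundness).** *In $\mathsf{DTT}[E]$, $\Gamma\vdash M:A$ implies $\Gamma\models|M|:A$ in each of the following cases:*

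1. *the interpretation is standard and $E=\mathsf{El}$;*
2. *$E$ is coherent and the interpretation is relative to $E$.*

*Proof.* In case 2 we first show, by induction on type formers, that every element of a closed well-formed type is definable.

- At $1$ this is trivial, and at $\Pi$ it holds by definition.
- At $\Sigma$, define the two components in turn.
- An element of $D(a)$ is a constructor in some $X_i$ with $a_i\equiv a$.
- An element of $\mathsf{Id}_A(M,N)$ forces $M\equiv N$, and is defined by $\mathsf{refl}\,M$.

Hence every $\gamma\in\mathsf{El}(\Gamma)$ is the erasure of an instance. So in both cases $\mathsf{El}(\Gamma)\subseteq E(\Gamma)$ for well-formed $\Gamma$.

Now use induction on derivations. Variables pass by Lemma 1, and substitution is Lemma 3. Weakening and conversion do not change the relevant games. The $\omega$-rule is sound by (1) and the inclusion just noted. The remaining rules were checked in Theorem 3.

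Only $\Pi$-introduction is affected by the restriction in case 2, where we also need $|\lambda x.M|\gamma$ to be definable. It is defined by $(\lambda x.M)[c]$, for an instance $c$ with erasure $\gamma$. ∎

**Lemma 5 (Definability).** *Suppose, in either interpretation, that $E(\Gamma)\subseteq\mathsf{El}(\Gamma)$ for all well-formed $\Gamma$. If $\Gamma\vdash A\ \mathsf{type}$ and $\Gamma\models t:A$, then $t=|M|$ for some $\Gamma\vdash M:A$ in $\mathsf{DTT}[E]$.*

*Proof.* We use the $\omega$-rule only through the following consequence.

$(\dagger)$ If $\Gamma\vdash M,N:A$ have equal values on $\mathsf{El}(\Gamma)$, then $\mathsf{Id}_A(M,N)$ is inhabited in $\Gamma$.

The induction is on the size of $t$, and then on $A$. Along with it we prove a claim about spines. Suppose $\rho_\gamma\models n\rightsquigarrow H_\gamma$ for all $\gamma\in\mathsf{El}(\Gamma)$. Then there is $\Gamma\vdash N:B$ such that $|N|=n$, the type $B$ is not an identity type, and $[\![B]\!]\gamma$ has the same components as $H_\gamma$.

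*Spines.* A term $Q$ of an identity type over $C$ gives $J(z.z,Q):C$, with the same erasure and the same components. So we can always remove outer identity types from $B$.

For a variable, take that variable. For $n\,u$, the type found for $n$ has the form $\Pi_{x:B_1}B_2$, and $\Gamma\models u:B_1$. By induction $u=|V|$ for some $V:B_1$, and we take $N\,V:B_2[V/x]$. For projections, the type found for $n$ is a $\Sigma$-type, and we project from $N$.

*Unit, functions and pairs.* At $1$, take $\langle\rangle$. If $A=\Pi_{x:A_1}A_2$ and $t=\lambda x.s$, then $\Gamma,x:A_1\models s:A_2$, and the hypothesis applies. If $A=\Sigma_{x:A_1}A_2$ and $t=\langle s,u\rangle$, first define $s$ by $M_1:A_1$. Then $\Gamma\models u:A_2[M_1/x]$, so we can define $u$ as well.

*Identity types.* Let $A=\mathsf{Id}_C(N_1,N_2)$. By (1), $\Gamma\models t:C$, so $t=|M|$ for some $M:C$. Also by (1), $M$, $N_1$ and $N_2$ have equal values on $\mathsf{El}(\Gamma)$. By $(\dagger)$ there are proofs of $\mathsf{Id}_C(M,N_1)$ and $\mathsf{Id}_C(M,N_2)$. Transporting $\mathsf{refl}\,M$ along both gives a term of $A$ with erasure $t$.

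*Constants.* Let $A=D(a)$ and $t=b\in X_i$. Then $|a|\gamma=|a_i|$ on $\mathsf{El}(\Gamma)$. Transport $b:D(a_i)$ along the proof of $\mathsf{Id}_I(a_i,a)$ given by $(\dagger)$.

*Calls.* Let $A$ be a fibre of a family and $t=\mathsf{case}(n;(t_b)_b)$. The claim about spines gives $N:D(a)$ with $|N|=n$, for some family $D$ over $I$. Put
$$P(x,y)=\mathsf{Id}_{\Sigma_{x':I}D(x')}(\langle a,N\rangle,\langle x,y\rangle).$$
For a constructor $b\in X_i$ of $D$, let $\Gamma_b$ be $\Gamma,e:P(a_i,b)$. Every tuple in $\mathsf{El}(\Gamma_b)$ extends some $\gamma$ with $n\gamma=b$. Hence $\Gamma_b\models t_b:A$, and induction gives $\Gamma_b\vdash M_b:A$ with erasure $t_b$. Eliminating $N$ with motive $\Pi_{e:P(x,y)}A$, we obtain
$$\Gamma\vdash\mathsf{case}(N;(\lambda e.M_b)_b)\ (\mathsf{refl}\langle a,N\rangle):A.$$
Since $e$ does not occur in any $t_b$, this term erases to $t$. ∎

*Proof of Theorem 5.* Take $E=\mathsf{El}$ in the standard interpretation. By Lemmas 4 and 5, erasure maps the terms of each type onto the semantic terms. By Theorem 1 it identifies only judgementally equal terms. Applying this to the entries of a context in turn shows that $E$ is coherent.

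Now let $E$ be any coherent assignment, and use the relative interpretation. By Lemma 4, the erasures of instances lie in $\mathsf{El}(\Gamma)$, so $E(\Gamma)=\mathsf{El}(\Gamma)$ and Lemma 5 applies.

Consider a closed well-formed type $\Pi_{x:A}B$. Each element $\lambda x.t$ of the unrestricted $\Pi$-game satisfies $x:A\models t:B$, so it is definable. Thus the restriction removes nothing. By induction on type formers, the two interpretations agree on all closed well-formed types. For $\Pi$ and $\Sigma$ this induction uses that each element of $A$ is some $|M|$, so that $B[M/x]$ is a smaller closed well-formed type.

Therefore $E$ agrees with the standard $\mathsf{El}$ on the well-formed contexts of $\mathsf{DTT}[E]$. By induction on derivations, the two calculi coincide. ∎

**Remark.** One may prefer an $\omega$-rule for types, which infers $\Gamma\vdash A\equiv B$ from $A^\circ=B^\circ$ and $A[c]\equiv B[c]$ for all instances $c$. Any calculus generated by this rule, relative to its own instances, again defines exactly the strategies that pass the audit.

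Indeed, it satisfies $(\dagger)$ once it is sound, by converting $\mathsf{refl}\,M$. In case 2 of Lemma 4, one proves additionally that equal types have equal games on $\mathsf{El}(\Gamma)$. The new rule preserves this because each such tuple comes from an instance. Congruence for $\Pi$ preserves it because equal closed types have the same terms. The comparison of the two interpretations is then unchanged.

## 7 Incompleteness Results

We recall what we need of the $\Pi$-game model [1, §§3–5], where a type denotes a subgame of a simple game. Say that an element $\tau$ of $X$ **explains** a play if Opponent follows $\tau$ in each thread of $X$ and the play lies in $X\Rightarrow Y(\tau)$.

In $\Pi_XY$, Opponent may make a move if some $\tau$ explains the result. Player's move must stay in $X\Rightarrow Y(\tau)$ for every $\tau$ that explains the current play. Identity types are intersections of strategies. A morphism from a context $X_1,\dots,X_k$ to $Y$ is a winning strategy on the simple game which, against each tuple $\vec\tau$ of elements, is never the first to leave $X_1\Rightarrow\dots\Rightarrow Y(\vec\tau)$.

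The arguments below apply whether the elements of $X$ are taken to be the winning strategies on $X$ or on its $\mathsf O$-saturation. They also apply whether intersections are formed in the fibre or in the simple game.

**Theorem 6 (An Undefinable Strategy).** *With $F$ as in Section 5, let*
$$\Gamma=g:F(\mathsf{tt})\to U,\ \ p:\mathsf{Id}(g,\lambda z.\bullet).$$
*The strategy $g\,r$ is a morphism from $\Gamma$ to $U$ in the $\Pi$-game model. It is definable neither in DTT nor in $\mathsf{DTT}^\omega$.*

*Proof.* The opening question of $g$ is legal, since $F(\mathsf{tt})$ has the element $l$. An element for $p$ exists only if the element for $g$ answers that question at once, as $\lambda z.\bullet$ does. So against any tuple of elements, Player calls $g$, receives $\bullet$ and answers $\bullet$. All these moves are legal.

In the audited model, $g=p=\lambda z.\bullet$ is an environment for $\Gamma$. The audit of $g\,r$ fails there, because $r$ is not an element of $F(\mathsf{tt})$. Apply Lemma 4. ∎

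Now put $\mathsf N=U\to U$. By Theorem 1, its points are the **numerals** $\underline k$, where $\underline k$ evaluates its argument $k$ times in succession and returns $\bullet$. Since $U$ has only one answer, these are the elements of $\mathsf N$ in both models. Arithmetic on numerals is given by
$$\underline0=\lambda y.\bullet,\quad\underline1=\lambda y.y,\quad m+n=\lambda y.\mathsf{case}(m\,y;n\,y),\quad m\cdot n=\lambda y.m(n\,y).$$

**Remark.** Ignoring plays in which Opponent breaks the rules does not restore completeness. Consider the context
$$m:\mathsf N,\quad g:\Pi_{b:\mathbb B}\Pi_{n:\mathsf N}\big(\mathsf{Id}_{\mathsf N}(m,\mathsf{if}\ b\ \mathsf{then}\ \underline0\ \mathsf{else}\ n+\underline1)\to U\big),\quad p:\mathsf{Id}(g,\lambda b\,n\,e.\bullet).$$
For every $m$, some valid arguments for $g$ exist. So $g\,\mathsf{tt}\,\underline0\,\underline0$ is a $\Pi$-game morphism, as before.

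No definable strategy even begins by calling $g$. By the audit, its first argument would have value $\mathsf{tt}$ at $m=\underline0$ and $\mathsf{ff}$ at $m=\underline1$. But every call in this context returns $\bullet$, so that value is constant.

**Theorem 7 (True Arithmetic).** *From a sentence $\varphi$ of first-order arithmetic one can compute a closed type $\varphi^*$ of DTT, with exactly one occurrence of $\mathsf{Id}$, that is inhabited in the $\Pi$-game model if and only if $\varphi$ is true. The same holds in the audited model.*

*Hence neither model is fully complete for any sound extension of DTT whose inhabited types form an arithmetical set. For a recursively enumerable extension, completeness fails both at a type with one negative $\mathsf{Id}$ and at a type with one positive $\mathsf{Id}$.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [13], every $\Pi_1$-formula is effectively equivalent to one of the form $\forall\vec y\,\neg(P=Q)$, where $P,Q$ are polynomials over $\mathbb N$. Every $\Pi_{k+1}$-formula has the form $\forall\vec y\,\neg\psi$ with $\psi$ equivalent to a $\Pi_k$-formula. So it suffices to translate formulas built from one equation by the operation $\forall\vec y\,\neg$.

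Let $\bot$ be the fibre at $\mathsf{ff}$ of the family over $\mathbb B$ whose only constructor is $\bullet$, placed at $\mathsf{tt}$. Put
$$(P=Q)^*=\mathsf{Id}_{\mathsf N}(P,Q),\qquad(\forall\vec y\,\neg\psi)^*=\Pi_{\vec y:\mathsf N}(\psi^*\to\bot).$$

Call a game **trivial** if its only play is empty, and **lost** if Player has no winning strategy on it, history-free or not. A lost game has no elements, and $\bot$ is lost. We use two facts about $\Pi$-games.

(i) If $Y(\tau)$ is trivial for every element $\tau$ of $X$, then $\Pi_XY$ is trivial, since no opening move is explained. This includes the case where $X$ has no elements.

(ii) If $Y(\tau)$ is lost for some element $\tau$, then $\Pi_XY$ is lost. To see this, suppose $\sigma$ wins $\Pi_XY$, and let Opponent follow $\tau$ in $X$. While she stays in $Y(\tau)$, the element $\tau$ explains the play. So her moves are legal, and the replies of $\sigma$ stay in $X\Rightarrow Y(\tau)$, where $\tau$ can respond in turn. As in the usual composition of winning strategies, hiding $X$ leaves a winning strategy on $Y(\tau)$, a contradiction.

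We show by induction that, at any numerals for its free variables, the game of $\varphi^*$ has an element if $\varphi$ is true and is lost otherwise.

For an equation, the game is $\underline j\cap\underline k$. If $j=k$, it has the element $\underline k$. Otherwise Player has no move after $\min(j,k)$ evaluations.

Let $\varphi=\forall\vec y\,\neg\psi$. If $\varphi$ is true, no instance of $\psi^*$ has an element, so the game is trivial by (i). The strategy answering $\bullet$ at once then wins its $\mathsf O$-saturation. If $\varphi$ is false, some instance of $\psi^*$ has an element, and repeated use of (ii) shows that the game is lost.

In the audited model the induction is shorter. Equations hold by the definition of $\mathsf{Id}$. If $\forall\vec y\,\neg\psi$ is true, the constant strategy passes vacuously. If it is false, any element could be applied to give an element of $\bot$.

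A sound and fully complete calculus would therefore inhabit $\varphi^*$ exactly for the true $\varphi$. By Tarski's theorem, this set is not arithmetical. The occurrence of $\mathsf{Id}$ is negative for $\Pi_1$-sentences and positive for $\Pi_2$-sentences, and in neither class are the true sentences recursively enumerable. ∎

## 8 Function Extensionality

The encoding above uses the difference between extensionally equal functions. Once these are identified, a finitary calculus suffices. In this section every family has at least one constructor, though its fibres may be empty. The calculus DTT + FunExt infers $\mathsf{fe}(H):\mathsf{Id}(f,g)$ from $H:\Pi_{x:A}\mathsf{Id}_B(f\,x,g\,x)$, with $|\mathsf{fe}(H)|=|H|$.

Define an equivalence $\sim$ on the elements of an annotated game $G$ by recursion on its type.

- At flat types and $1$, it is equality.
- At products, $\langle a,b\rangle\sim\langle a',b'\rangle$ if $a\sim a'$, $G_2(a)=G_2(a')$ and $b\sim b'$.
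- At function types, $f\sim f'$ if $f\,a\sim f'a$ for all $a\in\mathsf{El}(G_1)$.

Call $G$ **extensional** if its components are extensional and $a\sim a'$ implies $G_2(a)=G_2(a')$. At a function type we also require that $a\sim a'$ implies $f\,a\sim f\,a'$ for every element $f$.

**Lemma 6.** *Let $\rho,\rho'$ assign the same extensional games and equivalent elements. If $t$ passes at an extensional game under both, then $t\rho\sim t\rho'$.*

*Proof.* Use induction on $t$, showing also that a spine passing under both has the same game and equivalent values. For a spine $n\,u$ we have $u\rho\sim u\rho'$, so the games agree and $(n\rho)(u\rho)\sim(n\rho)(u\rho')\sim(n\rho')(u\rho')$. Projections and pairs are treated componentwise. For an abstraction, extend both environments by the same element. For a $\mathsf{case}$, the spine has the same flat value, so the same branch is selected. ∎

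Hence $\Sigma$ and $\Pi$ preserve extensionality along $\sim$-invariant families, and substitution preserves invariance. As in Theorem 2, the extensional audited games form a CwF, whose types are now the invariant families on $\mathsf{El}(\Gamma)$. In it we put
$$\mathsf{Id}_G(a,b)=G{\upharpoonright}\{p\mid p\sim a\text{ and }p\sim b\}.$$

**Theorem 8 (Finitary Full and Faithful Completeness).** *This model is sound for DTT + FunExt, and is fully and faithfully complete for it at all types.*

Soundness is proved as in Lemma 4. Along the induction one shows that each well-formed type denotes an invariant family of extensional games. This follows from Lemma 6, since $\sim$ is equality at the index type of a family.

Two rules need a new check. For $J$, the environments $(a,b,p)$ and $(p,p,p)$ are equivalent, so the motive has the same game at both. For $\mathsf{fe}(H)$, the strategy $|H|$ passes at $\Pi_{x:A}B$ by (1) and $\Pi$-introduction. Its value is pointwise equivalent to those of $f$ and $g$.

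For completeness we use three derivable principles.

- **UIP.** By $J$, any $p:\mathsf{Id}(M,N)$ is provably equal to $\mathsf{tr}(p,\mathsf{refl}\,M)$, whose erasure does not depend on $p$.
- **Pairs.** A proof of $\mathsf{Id}(\langle K,M\rangle,\langle K,N\rangle)$ gives one of $\mathsf{Id}(M,N)$, since transport along a loop is judgementally the identity.
- **Ex falso.** A proof of $\mathsf{Id}_{\mathbb B}(\mathsf{tt},\mathsf{ff})$ inhabits every type. Applying a conditional to it gives any identity, transporting a constructor then gives any fibre, and the other types follow by induction.

A **cover** of a closed type $A$ is a finite set $R$ of closed terms of $A$ with the following property. For every $\Gamma,x:A\vdash C\ \mathsf{type}$, if each $C[r/x]$ with $r\in R$ is inhabited in $\Gamma$, then $C$ is inhabited in $\Gamma,x:A$.

**Lemma 7.** *Let $A$ be a closed type and $M,N:A$ closed terms.*

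(a) *If $|M|\sim|N|$, then $\mathsf{Id}_A(M,N)$ is inhabited.*

(b) *Otherwise, $\mathsf{Id}_A(M,N)\to\mathsf{Id}_{\mathbb B}(\mathsf{tt},\mathsf{ff})$ is inhabited.*

(c) *$A$ has a cover.*

*Proof.* We use induction on the number of type formers, counting those in the index types of families. The type $1$ is immediate from $\eta$.

*Families.* Closed terms of $D(a)$ are equal to constructors, and distinct constructors are separated by a map into $\mathbb B$. This gives (a) and (b). The constructors in the fibre form a cover. To see this, eliminate $x:D(a)$ with the hypothesis $P$ from the proof of Lemma 5. In a branch with $a_i\not\equiv a$, use (b) for the index type and ex falso. In the other branches, the pair principle gives $\mathsf{Id}(b,x)$, and we transport.

*Identity types.* All elements are equivalent, so (b) is vacuous, and (a) is UIP. If the endpoints are equivalent, the proof given by (a) for the underlying type is a cover, by UIP. Otherwise the empty set is a cover, by (b) for the underlying type and ex falso.

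*Pairs.* Let the type be $\Sigma_{x:A}B$. If the first components of $M,N$ are inequivalent, (b) follows by projection. Otherwise (a) for $A$ and transport let us assume that they are the same term $K$. Then (a) and (b) follow from those for $B[K/x]$, using the pair principle. A cover consists of the pairs $\langle r,s\rangle$ with $r$ in a cover of $A$ and $s$ in a cover of $B[r/x]$.

*Functions.* Let the type be $\Pi_{x:A}B$, and let $R$ cover $A$. By (a) and transport, we may assume that the members of $R$ are pairwise inequivalent.

If $R$ is empty, every type is inhabited in a context containing $x:A$. So $A$ has no elements by soundness, there is a closed function, and FunExt proves any two functions equal. This gives (a)–(c).

Otherwise read $R$ as a finite type. The cover yields, in context $x:A$, terms $e:R$ and $q:\mathsf{Id}_A(\mathsf{case}(e;(r)_r),x)$. By soundness, every element of $A$ is equivalent to a member of $R$, and $e[r/x]\equiv r$. Thus $|M|\sim|N|$ exactly when $|M\,r|\sim|N\,r|$ for all $r\in R$. Now (a) follows from the induction hypothesis, the cover and FunExt, and (b) follows by application to a suitable $r$.

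For (c), take a cover of each $B[r/x]$. For each choice $s=(s_r)_r$ from these covers, put
$$f_s=\lambda x.\mathsf{tr}(q,\mathsf{case}(e;(s_r)_r)),\qquad\text{so that }f_s\,r\equiv s_r.$$
Let $f$ be a variable of the function type. For each $r$ in turn, apply the cover of $B[r/x]$ to the goal with an added hypothesis $\mathsf{Id}(y,f\,r)$, and afterwards set $y=f\,r$. This reduces any goal to cases in which we have $\mathsf{Id}(s_r,f\,r)$ for all $r$. The cover $R$ and FunExt then give $\mathsf{Id}(f_s,f)$. By transport, the $f_s$ form a cover. ∎

*Proof of Theorem 8.* Suppose $\Gamma\vdash M,N:A$ have equivalent values on $\mathsf{El}(\Gamma)$. Move all but the first variable of $\Gamma$ into the goal $\mathsf{Id}_A(M,N)$, and apply a cover to the first. The members of the cover denote elements, so the supposition holds in each resulting shorter context. By induction on the length of $\Gamma$ we reach Lemma 7(a).

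Thus $(\dagger)$ holds with $\sim$ in place of equality. The proof of Lemma 5 now applies with the same replacement. Its cases for constants and calls are unaffected, because $\sim$ is equality at types without $\Pi$. Faithfulness is again Theorem 1. ∎

## 9 Future Work

We have not given a fully complete model of finitary DTT without FunExt. By Theorem 7, such a model must leave some $\varphi^*$ empty although $\varphi$ is true. The following directions remain:

- constructing such a model, perhaps by letting Opponent declare nonstandard elements;
- presenting audits as an explicit condition on plays;
- extending definability to universes and infinite inductive families;
- finding a version of audits that refutes UIP.
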